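\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Opt}{\text{\textsc{Opt}}}
\newcommand{\Out}{\text{\textsc{Output}}}
\newcommand{\Held}{\text{\textsc{Held}}}

\title{A Simple Algorithm for Tracking the Maximum Density\\ of a Graph in a Dynamic Stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Henzinger, Nanongkai and Tsourakakis [STOC'15] showed that the value of the densest subgraph of an $n$-node graph can be tracked within a factor of $4+\eps$ under edge insertions and deletions, using $\tO(n)$ space and $\tO(1)$ amortized update time. We give a short, self-contained proof of their theorem. The same proof improves the factor to $1+\eps$ and makes the update time worst-case.

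Our algorithm places ranked tokens on the edges. In every round each token moves to the other end of its edge, and each node captures one visiting token of lowest rank. The number of rounds needed to capture all the tokens measures the maximum density. Adding or removing a token changes the input of each later round by at most one token, and a node can find a token to capture from a small sketch. The analysis uses no outside results other than Hall's theorem and a Chernoff bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

A streaming algorithm for a changing graph saves space by keeping only a sketch, which may take a long time to decode. A dynamic algorithm saves time by repairing its solution locally, which usually requires access to all the edges. Bhattacharya, Henzinger, Nanongkai and Tsourakakis~\cite{BHNT} obtained both savings at once for the densest subgraph problem. Much of their proof is spent on making a dynamic data structure work on top of a changing sample. In this paper we use a data structure that asks so little of the graph that it can run directly on sketches.

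\subsection{Problem definition}

Let $G=(V,E)$ be a simple undirected graph with $V=[n]=\{1,\ldots,n\}$ and $n\geq 2$. For $S\subseteq V$, let $E(S)$ be the set of edges inside $S$. The \emph{maximum density} of $G$ is
\[
\rho^*(G)=\max_{\emptyset\neq S\subseteq V} |E(S)|/|S|,
\]
and a set attaining the maximum is called \emph{densest}.

\paragraph{The model.} We work in the model of~\cite{BHNT}. The graph has no edges at first. Each update inserts an absent edge or deletes a present one, and the algorithm sees each update once. The stream is chosen by an \emph{oblivious} adversary, so it does not depend on the algorithm's random bits. A query asks for an estimate of the current maximum density. We measure time on a RAM with $O(\log n)$-bit words, and space in bits, including all stored random bits.

\paragraph{Notation.} The symbol $\tO(\cdot)$ suppresses factors polynomial in $\log n$ and $1/\eps$. ``With high probability'' means with probability at least $1-n^{-a}$, for any constant $a$ fixed in advance. We write $\Opt^{(t)}$ for the maximum density after $t$ updates.

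\subsection{Our Results}

\begin{theorem}\label{th:main}
Let $\eps\in(0,1)$ and $\lambda>1$ be constants, and let $T=\lceil n^\lambda\rceil$. There is an algorithm for streams of $T$ updates that uses $\tO(n)$ space, $\tO(n)$ preprocessing time and $\tO(1)$ worst-case time per update. After update $t$ it stores a number $\Out^{(t)}$, and with high probability
\[
\Opt^{(t)}/(1+\eps)\ \leq\ \Out^{(t)}\ \leq\ \Opt^{(t)}\qquad\text{for all } t\in[T].
\]
\end{theorem}

A query takes $O(1)$ time, and the total running time is $\tO(T)$ because $T\geq n$. So Theorem~\ref{th:main} implies the main theorem of~\cite{BHNT} (Theorem~1.1 there), which has the factor $4+O(\eps)$ and an amortized time bound. Both improvements were posed as open problems in~\cite{BHNT}, and McGregor et al.~\cite{MTVV} also asked for a better factor.

\paragraph{Remark on queries.} Both theorems concern the \emph{value} of the maximum density. A separate remark in~\cite{BHNT} extends their algorithms to list the nodes of a dense subgraph. We do not claim that extension for our algorithm; see Section~\ref{sec:open}.

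\subsection{Previous work}

The only proof of the theorem that we know is the original one~\cite{BHNT}. It maintains an approximate core decomposition with a separate edge sample for each level, and bounds the update time with potentials on nodes and edges. The samples are kept with $\tilde\Theta(n)$-wise independent hashing, and the stream is cut into sparse and dense intervals that are handled by different algorithms.

Later work reached the factor $1+\eps$ by giving up one of the two resources. McGregor et al.~\cite{MTVV} and Esfandiari et al.~\cite{EHW} use $\tO(n)$ space, but answer a query by solving the problem on a sample. Sawlani and Wang~\cite{SW} achieve polylogarithmic worst-case update time by flipping chains of edges in an orientation, following Kopelowitz et al.~\cite{KKPS}. Faster algorithms are due to Chekuri et al.~\cite{CCHHQRS} and, in the amortized setting, De~Man et al.~\cite{DDGW}. These dynamic algorithms store the whole graph.

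We expect that Theorem~\ref{th:main} can also be obtained by running one of these dynamic algorithms on the sample of~\cite{MTVV}, although we have not seen this written out. Such a proof would include the analysis of the dynamic algorithm, a small-space representation of the sample, and a way to recover and load a new sample when the sampling rate changes. Our proof maintains no orientation or adjacency lists, never recovers a sample, and needs neither hash families nor amortization.

The closest work in technique is on greedy packings, which go back to Plotkin, Shmoys and Tardos~\cite{PST} and Thorup~\cite{Thorup}. De~Vos and Christiansen~\cite{dVC}, de~Vos and Grilnberger~\cite{dVG}, and Arkhipov and Kolmogorov~\cite{AK} maintain greedy packings of trees or matroid bases to estimate arboricity and density. They bound how an update spreads from one base to the next, and they reduce large densities by sampling. For graph density, the algorithm of~\cite{AK} stores the graph and maintains a sequence of minimum-weight pseudoforests. Our token process is a variant of greedy packing in which each base is replaced by a separate choice at every node.

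\subsection{Overview of our techniques}

We put two tokens of each rank $1,\ldots,R$ on every edge, where $R=\tO(1)$. The tokens bounce between the ends of their edges, and in each round every node captures one visitor of lowest rank. The proof consists of three observations about this process.
\begin{enumerate}
\item \emph{It lasts about $2R\rho^*$ rounds.} A densest set cannot capture its own tokens faster than that. In the other direction, a token survives two rounds only if both ends of its edge captured a token of at most its rank, and the definition of density limits the number of such edges.
\item \emph{It is easy to update.} A token visits only one node per round. So one token more or less in a round means at most one token more or less in the next. A node never has to list its visitors; it only has to produce one of a given rank, and a sketch can do that. Hence $\tO(1)$ rounds fit in $\tO(n)$ space, however dense the graph is.
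\item \emph{Sampling shortens it.} If we color the nodes at random and keep the monochromatic edges, then the maximum density is divided by roughly the number of colors. We run the process for $1,2,4,\ldots$ colors and use the first run that finishes early enough.
\end{enumerate}

Several ingredients are borrowed. The bound in the first step is a multiplicative weights argument, as in~\cite{PST,Thorup}, and copying edges to gain precision appears in~\cite{SW}. Peeling off layers with an independent sketch for each layer is an idea of Ahn, Guha and McGregor~\cite{AGM}. Related layered structures occur in dynamic graph algorithms~\cite{KKM,ADKKP} and in multilevel hashing~\cite{BK}. Our sketch is a basic form of $\ell_0$-sampling~\cite{JST}. Monochromatic sampling was used by Pagh and Tsourakakis~\cite{PT} for counting triangles, and Bera, Chakrabarti and Ghosh~\cite{BCG} showed that it scales down the degeneracy. What we believe to be new is the token process, and the observation that it can be maintained on sketches alone.

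\subsection{Roadmap}

Section~\ref{sec:prelim} analyzes the token process and collects three standard tools. Section~\ref{sec:small} maintains the process in a stream, which solves the problem for graphs of small density. Section~\ref{sec:all} adds sampling and proves Theorem~\ref{th:main}.

\section{Notations and Preliminaries}\label{sec:prelim}

From now on we assume that $\eps\leq 1/10$, and we aim for a factor of $1+O(\eps)$. We fix
\[
R=\lceil c\,\eps^{-2}\ln(n/\eps)\rceil,
\]
where $c\geq 2$ is a sufficiently large constant that depends only on $\lambda$ and $a$. Note that a graph with at least one edge has $1/2\leq\rho^*<n$.

\subsection{The token process}

\begin{definition}\label{def:process}
Let $H=(V,F)$ be a graph. For each edge $\{u,v\}\in F$ and each $r\in[R]$, create two \emph{tokens} $(u,v,r)$ and $(v,u,r)$ of \emph{rank} $r$. In round $i=1,2,\ldots$, each remaining token $(u,v,r)$ \emph{visits} $u$ if $i$ is odd and $v$ if $i$ is even. Every visited node then \emph{captures} one of its visitors of minimum rank, with ties broken arbitrarily, and the captured tokens leave the process. The \emph{length} of a run is the number of rounds in which some token is present.
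\end{definition}

\begin{theorem}\label{th:process}
The length $N$ of every run on $H$ satisfies $\rho^*(H)\leq N/(2R)\leq(1+7\eps)\rho^*(H)$.
\end{theorem}

\begin{proof}
Let $\rho=\rho^*(H)$. If $F=\emptyset$ then $N=\rho=0$, so assume that $\rho\geq1/2$.

Let $S$ be a densest set. The $2R\rho|S|$ tokens on the edges inside $S$ are all captured by nodes of $S$, at most $|S|$ of them per round. Hence $N\geq 2R\rho$.

For the upper bound, call an odd round together with the next round a \emph{phase}, and fix a phase. Let $k_r$ be the number of tokens of rank $r$ captured in it, and let $s_r$ be the number of tokens of rank $r$ that remain after it. Fix $r$, and let $A$ and $B$ be the sets of nodes that capture a token of rank at most $r$ in the first and in the second round of the phase, respectively. If the token $(u,v,r)$ remains, then it was passed over first by $u$ and then by $v$, so $u\in A$ and $v\in B$. Thus an edge with a remaining token of rank $r$ lies inside $A\cup B$, and an edge with two such tokens lies inside $A\cap B$. Therefore
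\begin{equation}\label{eq:key}
s_r\ \leq\ |F(A\cup B)|+|F(A\cap B)|\ \leq\ \rho\,(|A|+|B|)\ =\ \rho\,(k_1+\cdots+k_r).
\end{equation}
Give each token of rank $r$ the weight $(1-\eps)^r$. Let $W$ and $W'$ be the total weight before and after the phase. By~\eqref{eq:key},
\[
W'=\sum_{r=1}^R(1-\eps)^r s_r\ \leq\ \rho\sum_{q=1}^R k_q\sum_{r\geq q}(1-\eps)^r\ =\ \frac{\rho}{\eps}\sum_{q=1}^R k_q(1-\eps)^q\ =\ \frac{\rho}{\eps}\,(W-W').
\]
So $W'\leq W\rho/(\rho+\eps)\leq We^{-\eps/(\rho+\eps)}$.

The total weight is initially at most $n^2/\eps\leq e^{\eps^2R}$, and every token weighs at least $(1-\eps)^R\geq e^{-\eps R/(1-\eps)}$. If a token remains after $\tau$ phases, it follows that
\[
\tau\ \leq\ (\rho+\eps)\Big(\eps+\frac{1}{1-\eps}\Big)R\ \leq\ (1+2\eps)(1+3\eps)\rho R\ \leq\ (1+6\eps)\rho R.
\]
Since $\eps\rho R\geq1$, there are at most $(1+7\eps)\rho R$ phases, and each has two rounds.
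\end{proof}

\subsection{Fractional orientations}

The next lemma is the familiar dual description of the maximum density~\cite{Charikar}. It is used only in the analysis of sampling.

\begin{lemma}\label{lm:orient}
Every edge $\{u,v\}$ of a graph $G$ can be split into shares $x_{uv},x_{vu}\geq0$ with $x_{uv}+x_{vu}=1$, so that the \emph{load} $\ell_v=\sum_{u:\{u,v\}\in E}x_{vu}$ of every node $v$ is at most $\rho^*(G)$.
\end{lemma}

\begin{proof}
Write $\rho^*(G)=g/h$ with integers $g\geq0$ and $h\geq1$. Take $h$ copies of each edge and $g$ copies of each node, and join each copy of an edge to all copies of its ends. A set of edge copies whose ends form the set $S$ has size at most $h|E(S)|\leq g|S|$, and it has $g|S|$ neighbors. By Hall's theorem, some matching covers all the edge copies. Let $x_{vu}$ be the fraction of the copies of $\{u,v\}$ that are matched to copies of $v$.
\end{proof}

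\subsection{Finding an element of a changing set}

A \emph{test family} $\U$ consists of independent random subsets of $V$. For each $b\in[\lceil\log_2n\rceil+1]$ it has $R$ sets, each of which contains every node independently with probability $2^{-b}$. We store these sets as bit vectors.

The \emph{sketch} of a set $X\subseteq V=[n]$ consists of $|X|$ and, for each $U\in\U$, the size and the sum of $X\cap U$. It has $O(R\log^2n)$ bits, and it can be updated in $O(R\log n)$ time when an element enters or leaves $X$. A \emph{lookup} scans the sketch for a set $U$ with $|X\cap U|=1$ and returns the corresponding sum, which is an element of $X$. The lookup \emph{fails} if there is no such $U$.

\begin{lemma}\label{lm:sketch}
For each fixed nonempty $X\subseteq V$, the lookup fails with probability at most $e^{-R/8}$.
\end{lemma}

\begin{proof}
One of the rates $q=2^{-b}$ satisfies $1/4<q|X|\leq1/2$. Each of the $R$ sets with this rate meets $X$ in exactly one element with probability $q|X|(1-q)^{|X|-1}\geq q|X|(1-q|X|)\geq1/8$.
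\end{proof}

\subsection{A concentration bound}

We use the following standard form of the Chernoff bound. It is immediate from Bernstein's inequality, since the variance of $Y$ is at most $M$.

\begin{theorem}[Chernoff bound]\label{th:chernoff}
Let $Y$ be a sum of independent random variables with values in $[0,1]$, and let $M\geq\mathbb{E}[Y]$. Then $\Pr\big[\,|Y-\mathbb{E}[Y]|>\eps M\,\big]\leq2e^{-\eps^2M/3}$.
\end{theorem}

\section{A Semi-Streaming Algorithm for Small Densities}\label{sec:small}

In this section we maintain the first $K=2R^2$ rounds of the token process. This gives a good estimate while the maximum density is below $R$. The bounds on space and time hold for all graphs.

\begin{theorem}\label{th:small}
Fix a stream of at most $T$ updates to an initially empty graph $H$ on $V$. With $\tO(n)$ space and preprocessing time and $\tO(1)$ worst-case update time, we can maintain a number $\eta\leq R$ such that, with probability at least $1-4R^3Te^{-R/8}$, at all times
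\[
\min\{\rho^*(H),R\}\ \leq\ \eta\ \leq\ (1+7\eps)\rho^*(H).
\]
\end{theorem}

The rest of this section proves Theorem~\ref{th:small}.

\paragraph{Data structures.} Let $P_i$ be the set of tokens present in round $i$. Let $X_i(v,r)$ be the set of nodes $u$ such that a token of $P_i$ of rank $r$ on the edge $\{u,v\}$ visits $v$ in round $i$. The parity of $i$ determines which of the two tokens this is, so the sets $X_i(v,r)$ describe the visitors of $v$ exactly. None of these sets is stored explicitly. For each round $i\in[K]$ we store:
\begin{enumerate}
\item a test family $\U_i$, chosen independently for each round, and the counter $|P_i|$;
\item for each node $v$ and rank $r$, the sketch of $X_i(v,r)$ with respect to $\U_i$;
\item for each node $v$, a register $\Held_i[v]$ for the token that $v$ captures in round $i$.
\end{enumerate}

\paragraph{Algorithm.} When an edge is inserted, we call \textsc{Add}$(1,x)$ for each of its $2R$ tokens $x$. When an edge is deleted, we call \textsc{Remove}$(1,x)$ for each of them. The two procedures are given in Figure~\ref{fig:update}. Afterwards we set $\eta$ to the number of rounds $i\in[K]$ with $|P_i|>0$, divided by $2R$. If a lookup ever fails, then the algorithm stops and we count this as an error.

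\begin{figure}[htbp]
\centerline{\framebox{
\begin{minipage}{5.9in}
\begin{tabbing}
00.\quad\=\kill
\textsc{Add}$(i,x)$\\
01.\>Add $x$ to $P_i$, by updating the counter and one sketch of $v$.\\
02.\>\textsc{If} $\Held_i[v]$ is empty, \textsc{Then} set $\Held_i[v]\leftarrow x$ and return.\\
03.\>\textsc{If} $x$ has lower rank than $\Held_i[v]$, \textsc{Then} swap $x$ and $\Held_i[v]$.\\
04.\>Call \textsc{Add}$(i+1,x)$.\\[2ex]
\textsc{Remove}$(i,x)$\\
01.\>Remove $x$ from $P_i$, by updating the counter and one sketch of $v$.\\
02.\>\textsc{If} $x\neq\Held_i[v]$, \textsc{Then} call \textsc{Remove}$(i+1,x)$ and return.\\
03.\>\textsc{If} $X_i(v,r)=\emptyset$ for all $r$, \textsc{Then} empty $\Held_i[v]$ and return.\\
04.\>Take the least $r$ with $X_i(v,r)\neq\emptyset$, and look up a visitor $y$ of rank $r$.\\
05.\>Set $\Held_i[v]\leftarrow y$ and call \textsc{Remove}$(i+1,y)$.
\end{tabbing}
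\end{minipage}}}
\caption{Adding and removing a token. Here $v$ is the node that $x$ visits in round $i$. A call with $i>K$ does nothing.}\label{fig:update}
\end{figure}

\paragraph{Correctness.} Suppose that no lookup fails. We claim that the following invariant is preserved: in each round $i\in[K]$, every visited node holds a visitor of minimum rank, the other nodes hold nothing, and (for $i<K$) $P_{i+1}$ consists of the tokens of $P_i$ that are not held.

In \textsc{Add}, if $x$ is the only visitor of $v$, then it is held and $P_{i+1}$ needs no change. Otherwise $v$ keeps whichever of $x$ and its old token has the lower rank, and the other one is the only token that enters $P_{i+1}$. In \textsc{Remove}, if $x$ was not held, then it is the only token that leaves $P_{i+1}$. If $x$ was held, then either $v$ has no visitors left and $P_{i+1}$ needs no change, or the replacement $y$ is the only token that leaves $P_{i+1}$. In every case the recursive call, if any, makes exactly the required change. This proves the claim.

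After each edge update, $P_1$ is the set of all tokens of $H$. So the data structure describes the first $K$ rounds of some run on $H$, and $\eta=\min\{N/(2R),R\}$, where $N$ is the length of that run. The bounds on $\eta$ follow from Theorem~\ref{th:process}.

\paragraph{Probability of error.} Consider an idealized algorithm in which a failed lookup is answered with the smallest element of the set. It agrees with the real algorithm up to the first failure, so it suffices to bound the probability that one of its lookups fails.

Fix a round $i$ and condition on $\U_1,\ldots,\U_{i-1}$. Information passes only from each round to the next, so this determines the whole sequence of calls to round $i$. There are at most $2RT$ such calls, and each changes a single set $X_i(v,r)$. Hence the nonempty sets that ever occur as some $X_i(v,r)$ form a fixed list of at most $2RT$ sets, independent of $\U_i$. By Lemma~\ref{lm:sketch}, a lookup fails on one of them with probability at most $2RTe^{-R/8}$. Summing over the $2R^2$ rounds gives the bound in the theorem.

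\paragraph{Space and time.} The space is dominated by the $KnR$ sketches, which take $O(nR^4\log^2n)$ bits. Preprocessing draws the test families and clears the memory, in $\tO(n)$ time. An edge update starts $2R$ chains of at most $K$ calls, and each call takes $O(R\log n)$ time. So the worst-case update time is $O(R^4\log n)$. This completes the proof of Theorem~\ref{th:small}.\qed

\section{A Semi-Streaming Algorithm for All Densities}\label{sec:all}

\subsection{Sampling the edges}

Let $J=\lceil\log_2n\rceil$. During preprocessing, we give every node an independent, uniformly random label in $\{0,1\}^J$. For $0\leq j\leq J$, let $G_j=(V,E_j)$ consist of the edges of $G$ whose ends have labels that agree in the first $j$ bits. In particular, $G_0=G$. The labels take $O(n\log n)$ bits, and they tell us which of the graphs $G_j$ an update affects.

\begin{lemma}\label{lm:sample}
Fix $G$ and $j$. Let $\rho=\rho^*(G)$, $p=2^{-j}$ and $M=\max\{p\rho,R\}$. With probability at least $1-2ne^{-\eps^2R/3}$, we have $|\rho^*(G_j)-p\rho|\leq\eps M$.
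\end{lemma}

\begin{proof}
Take the shares and loads of $G$ from Lemma~\ref{lm:orient}, and let $Y_v=\sum_{u:\{u,v\}\in E_j}x_{vu}$. Given the label of $v$, the edges at $v$ belong to $E_j$ independently, each with probability $p$. So $Y_v$ is a sum of independent variables in $[0,1]$ with mean $p\ell_v\leq M$. By Theorem~\ref{th:chernoff} and a union bound, with the stated probability we have $|Y_v-p\ell_v|\leq\eps M$ for all $v$. Assume this.

Every set $S$ satisfies $|E_j(S)|\leq\sum_{v\in S}Y_v\leq(p\rho+\eps M)|S|$, which proves the upper bound on $\rho^*(G_j)$. For the lower bound, let $S$ be a densest set of $G$. Then
\[
\rho|S|=|E(S)|\leq\sum_{v\in S}\ell_v\leq\rho|S|,
\]
so both inequalities are tight. This means that every $v\in S$ has load $\rho$ and has no share of any edge leaving $S$. Hence $|E_j(S)|=\sum_{v\in S}Y_v\geq(p\rho-\eps M)|S|$.
\end{proof}

\subsection{Wrapping up: Proof of Theorem~\ref{th:main}}

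\paragraph{Algorithm.} For each $j\in\{0,\ldots,J\}$, we run the algorithm of Theorem~\ref{th:small} on $G_j$ with fresh random bits, and call its estimate $\eta_j$. After each update, we find the least $j$ with $\eta_j<R$ and store
\[
\Out=\frac{2^j\,\eta_j}{(1+6\eps)(1+7\eps)}.
\]
(If there is no such $j$, we store $0$.) In total this takes $O(nR^4\log^3n)=\tO(n)$ bits, $\tO(n)$ preprocessing time, and $O(R^4\log^2n)=\tO(1)$ worst-case time per update.

\paragraph{Correctness.} Once the labels are chosen, the stream of each $G_j$ is fixed, so Theorem~\ref{th:small} applies to it. We also apply Lemma~\ref{lm:sample} for each $j$ and each of the $T$ graphs in the stream. All of these guarantees hold together except with probability at most
\[
(J+1)\,T\,\big(4R^3e^{-R/8}+2ne^{-\eps^2R/3}\big),
\]
which is at most $n^{-a}$ when $c$ is large enough. Assume that they hold, fix a time, and write $\rho=\rho^*(G)$ and $\rho_j=\rho^*(G_j)$.

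Since $2^{-J}\rho<1$, we have $\rho_J\leq1+\eps R$, and so $\eta_J\leq(1+7\eps)(1+\eps R)<R$. Thus the algorithm does find an index $j$. Because $\eta_j<R$, Theorem~\ref{th:small} gives
\begin{equation}\label{eq:eta}
\rho_j\leq\eta_j\leq(1+7\eps)\rho_j.
\end{equation}
We claim that also
\begin{equation}\label{eq:rho}
(1-6\eps)\rho\leq2^j\rho_j\leq(1+6\eps)\rho.
\end{equation}
This is trivial if $j=0$. Otherwise $\eta_{j-1}=R$, so $\rho_{j-1}\geq R/(1+7\eps)>R/2$. This forces $2^{-(j-1)}\rho\geq R/3$, for otherwise Lemma~\ref{lm:sample} would give $\rho_{j-1}\leq R/3+\eps R<R/2$. Hence $\max\{2^{-j}\rho,R\}\leq6\cdot2^{-j}\rho$, and \eqref{eq:rho} follows from Lemma~\ref{lm:sample}.

Combining \eqref{eq:eta} and \eqref{eq:rho}, we get
\[
\frac{1-6\eps}{(1+6\eps)(1+7\eps)}\cdot\rho\ \leq\ \Out\ \leq\ \rho.
\]
Running the algorithm with $\eps/100$ in place of $\eps$ gives Theorem~\ref{th:main}.\qed

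\section{Open problems}\label{sec:open}

Monochromatic sampling preserves the maximum density up to scaling, but not the density of every set. For example, in a clique it keeps all the edges inside a color class. So a dense set of $G_j$ need not be nearly densest in $G$, and we ask for an equally short proof that also reports a dense set. We have not tried to optimize our bounds, which are $O(\eps^{-8}n\log^7n)$ bits and $O(\eps^{-8}\log^6n)$ time per update. It would be good to bring them closer to those of~\cite{MTVV} and~\cite{DDGW}, respectively. Finally, both the labels and the sketches rely on an oblivious adversary, and we do not know whether Theorem~\ref{th:main} holds against an adaptive one.

\end{document}
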